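\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\dvg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\io}{\int_\Omega}

\title{A short proof of global well-posedness for the inhomogeneous\\
Navier--Stokes equations with unbounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adogbo, Mucha and Szlenk showed that the two-dimensional inhomogeneous
Navier--Stokes equations have a unique global solution if the initial velocity
is in $H^1$ and the $L^p$ norms of the initial density grow slowly enough with
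$p$. The density may be unbounded and may vanish.

We give a short, self-contained proof of this theorem, for the torus and for
bounded $C^2$ domains at once. The global $H^1$ bound follows from the
inequalities of H\"older and Sobolev, with an exponent that depends on time.
We need neither Desjardins' inequality, nor the theory for bounded densities,
nor the Lagrangian form of the momentum equation. The proof assumes only
$\|\rho_0\|_p=O(\log p)$ and gives uniqueness among finite energy weak
solutions. An appendix extends the result to exponentially integrable
densities.
\end{abstract}

\section{Introduction}

The motion of a viscous incompressible fluid of variable density is described
by the \emph{inhomogeneous Navier--Stokes equations}
\begin{equation}\label{INS}\tag{\textbf{INS}}
\begin{cases}
\rho_t+v\cdot\n\rho=0 & \text{in }\R_+\times\Omega,\\
\rho v_t+\rho v\cdot\n v-\mu\Delta v+\n P=0 & \text{in }\R_+\times\Omega,\\
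\dvg v=0 & \text{in }\R_+\times\Omega.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $v$ the velocity, $P$ the pressure and $\mu>0$
the viscosity. Throughout, $\Omega$ is the torus $\T^2$ or a bounded $C^2$
domain in $\R^2$, in which case $v=0$ on $\partial\Omega$. A smooth solution
with initial data $(\rho_0,v_0)$ obeys the following laws.
\begin{description}
\item[$\bullet$ Mass and Lebesgue norms:] for $1\le p<\infty$,
\begin{equation}\label{law:Lp}
\|\rho(t)\|_p=\|\rho_0\|_p .
\end{equation}
\item[$\bullet$ Momentum:] if $\Omega=\T^2$,
\begin{equation}\label{law:mom}
\io(\rho v)(t)=\io\rho_0v_0 .
\end{equation}
\item[$\bullet$ Energy:]
\begin{equation}\label{law:en}
\frac12\io(\rho|v|^2)(t)+\mu\int_0^t\|\n v\|_2^2
=E_0:=\frac12\io\rho_0|v_0|^2 .
\end{equation}
\end{description}

Global weak solutions go back to Kazhikhov \cite{Kaz} and, when vacuum is
present, to Simon \cite{Simon} and P.-L.~Lions \cite{Lions}. In two dimensions,
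unique global solutions were constructed by Ladyzhenskaya and Solonnikov
\cite{LS} for regular positive densities. Huang and Wang \cite{HW} allowed a
regular density to vanish, under a compatibility condition. Paicu, Zhang and
Zhang \cite{PZZ} used time weighted estimates to treat densities that are only
bounded above and away from zero. Danchin and Mucha \cite{DM} then covered all
bounded nonnegative densities with $v_0\in H^1$. For the whole plane we refer
to \cite{LSZ,PT,HSWZ1}, and for $L^2$ velocities to \cite{HSWZ2,Wang}.

These uniqueness results concern bounded densities. Adogbo, Mucha and Szlenk
\cite{AMS} extended the theorem of \cite{DM} to the class
\begin{equation}\label{def:L}
\mathcal L=\Big\{f\in\bigcap_{1\le p<\infty}L^p(\Omega):\
\|f\|_p^2\log(1+\|f\|_p)=o(\log p)\ \text{ as }p\to\infty\Big\},
\end{equation}
which contains unbounded functions. Their proof, written out for the torus,
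rests on a version of the logarithmic inequality of Desjardins \cite{Des} for
$L^p$ weights. It leads to differential inequalities
$X'\le f\,(X\log X)^{1+s}$, whose blow-up thresholds are analysed as $s\to0$.
The approximate solutions are supplied by the main theorem of \cite{DM}.
Uniqueness is referred to the Lagrangian argument of that paper, which involves
a divergence equation with variable coefficients.

Our purpose is to prove the theorem of \cite{AMS} without these tools. Apart
from textbook facts on Sobolev spaces and ordinary differential equations, the
proof quotes only the $W^{2,r}$ estimate for the stationary Stokes system.

\section{The Results}

Let $V$ be the space of divergence free fields in $H^1_0(\Omega)$, with the
convention $H^1_0(\T^2)=H^1(\T^2)$. We write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$ and $\dot v=v_t+v\cdot\n v$. The data always satisfy
\begin{equation}\label{data}
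v_0\in V,\qquad 0\le\rho_0\in\bigcap_{1\le p<\infty}L^p(\Omega),\qquad
M:=\io\rho_0>0 .
\end{equation}

We call $(\sigma,u)$ a \emph{finite energy weak solution} with these data if,
for every $T>0$, we have $0\le\sigma\in L^\infty(0,T;L^p)$ for all $p<\infty$,
$u\in L^2(0,T;V)$, and for almost every $t\in(0,T)$
\begin{gather}
\io(\sigma\psi)(t)-\io\rho_0\psi(0)
=\int_0^t\!\!\io\sigma(\psi_t+u\cdot\n\psi),\label{W1}\\
\io(\sigma u\cdot\phi)(t)-\io\rho_0v_0\cdot\phi(0)
=\int_0^t\!\!\io\big(\sigma u\cdot(\phi_t+u\cdot\n\phi)-\mu\n u:\n\phi\big),
\label{W2}\\
\frac12\io(\sigma|u|^2)(t)+\mu\int_0^t\|\n u\|_2^2\le E_0,\label{W3}
\end{gather}
for all $\psi\in C^1([0,T]\times\overline\Omega)$ and $\phi\in C^1([0,T];V)$.
This is the usual weak formulation together with the energy inequality. Since
$\sigma u\in L^2(0,T;L^2)$ and $\sigma|u|^2\in L^1(0,T;L^2)$, the two identities
extend by density to $\psi\in H^1((0,T)\times\Omega)$ and $\phi\in H^1(0,T;V)$.

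\begin{thm}\label{thm:main}
Assume \eqref{data}, and suppose that for some constant $K$
\begin{equation}\label{H}
\|\rho_0\|_p\le K\log p\qquad\text{for all }p\ge2 .
\end{equation}
Then \eqref{INS} has exactly one finite energy weak solution $(\rho,v)$ with
data $(\rho_0,v_0)$. It satisfies \eqref{law:Lp}--\eqref{law:en} for all $t$,
and the momentum equation holds almost everywhere with a unique $\n P$.
For $1\le p<\infty$ and $1\le r<2$,
\begin{gather}
\rho\in (C\cap L^\infty)([0,\infty);L^p),\qquad
\sqrt\rho\,v\in C([0,\infty);L^2),\label{R1}\\
v\in L^\infty(\R_+;H^1_0),\qquad \sqrt\rho\,v_t\in L^2(\R_+;L^2),\qquad
\n^2v,\ \n P\in L^2(\R_+;L^r),\label{R2}
\end{gather}
with $\rho(0)=\rho_0$ and $(\sqrt\rho\,v)(0)=\sqrt{\rho_0}\,v_0$.
Furthermore, for every $T>0$,
\begin{gather}
\sqrt{t\rho}\,v_t\in L^\infty(0,T;L^2),\qquad
\sqrt t\,\n v_t\in L^2(0,T;L^2),\label{R3}\\
\sqrt t\,\n^2v,\ \sqrt t\,\n P\in L^q(0,T;L^\lambda)\qquad
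\text{for }2\le q\le\infty,\quad1\le\lambda<\frac{2q}{q-2},\label{R4}\\
v\in H^\gamma(0,T;L^p)\qquad\text{for }\gamma<\tfrac12,\quad p<\infty .\label{R5}
\end{gather}
\end{thm}

\begin{rmq}
Every $\rho_0\in\mathcal L$ satisfies \eqref{H}, because $y\le y^2\log(1+y)$
for $y\ge2$. Hence Theorem~\ref{thm:main} contains the main result of
\cite{AMS} (Theorem 2.1 there).
\end{rmq}

With one more tool, Wente's inequality, the class of densities can be enlarged.
The next statement is proved in Appendix~\ref{app:exp}, which plays no role in
the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:exp}
Theorem~\ref{thm:main} remains true if \eqref{H} is replaced by the condition
$\io e^{\rho_0/\beta}<\infty$ for some $\beta>0$. If $\rho_0\ge\rho_*$ for a
constant $\rho_*$, then $\rho\ge\rho_*$.
\end{thm}

This condition holds whenever $\|\rho_0\|_p=O(p)$, as one sees by expanding the
exponential. So Theorem~\ref{thm:exp} includes the second theorem of \cite{AMS},
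where $\|\rho_0\|_p=o(p)$ and $\rho_0\ge\rho_*>0$. By the John--Nirenberg
inequality it also covers densities in $BMO$.

\medskip
The proof of Theorem~\ref{thm:main} keeps the order of steps of \cite{DM,AMS}.
We describe what changes in each step and where the ideas come from.
\begin{description}
\item[$\bullet$ Sobolev regularity.] Let $X=e^4+\|\n v\|_2^2$. The only bad
term is $\io\rho|v|^2|\n v|^2$. We put the whole weight $\rho|v|^2$ in $L^p$,
where its norm is at most $CXp\log p$, and choose $p=\log X(t)$. This gives
\[
X'\le C\|\n v\|_2^2\;X\log X\,\log\log X,
\]
which can be integrated at once. Choosing the exponent in this way is
Yudovich's device \cite{Yud}. For bounded density, the use of a logarithmic
Sobolev inequality in \cite{HW} is close in spirit.
\item[$\bullet$ Weighted estimates.] We differentiate the equation in time, as
in \cite{PZZ,DM,AMS}. By keeping $\dot v$ in one piece, we reduce all the error
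terms to quantities already known to be integrable. No Gronwall argument is
needed.
\item[$\bullet$ Existence.] Both estimates hold for the classical semi-Galerkin
approximations \cite{Kaz,Simon}. Thus there is a single passage to the limit,
and no earlier existence theorem is used.
\item[$\bullet$ Uniqueness.] We use the relative energy argument of
Crin-Barat, \v Skondri\'c and Violini \cite{CSV}, in which the difference of
the densities is measured in a negative Sobolev norm; see also
\cite{DW,PT,HSWZ1,HSWZ2,Wang}. Those papers deal with bounded densities. We
give the argument in full and find that finite $L^p$ norms suffice.
\end{description}

From now on $\mu=1$. The general case follows by writing
$(\rho,v,P)(t,x)=(\tilde\rho,\mu\tilde v,\mu^2\tilde P)(\mu t,x)$. The four
standard inequalities that we use are collected in Appendix~\ref{app:tools}.

\section{Sobolev regularity}\label{sec:H1}

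We first set up the approximate problem. Let $(e_k)$ be the eigenfunctions of
the Stokes operator $A$, so that $Ae_k=\nu_ke_k$ means
$\io\n e_k:\n\phi=\nu_k\io e_k\cdot\phi$ for all $\phi\in V$. They are
orthonormal in $L^2$ and form an orthogonal basis of $V$. By \eqref{stokes}
they belong to $W^{2,r}$ for all $r<\infty$, hence to $C^1(\overline\Omega)$.
Put $V_n=\operatorname{span}(e_1,\dots,e_n)$ and let $v_0^n$ be the projection of
$v_0$ on $V_n$, so that $v^n_0\to v_0$ in $V$. Let $\rho_0^n$ be $1/n$ plus the
mollification of $\rho_0$ (extended by zero) at scale $1/n$. Then
$\rho_0^n\to\rho_0$ in every $L^p$, $p<\infty$, and we take $n$ so large that
$\io\rho_0^n\ge M/2$. We seek $\rho^n$ and $v^n(t)\in V_n$, starting from
$(\rho_0^n,v_0^n)$, such that
\begin{equation}\label{G}
\rho^n_t+v^n\cdot\n\rho^n=0,\qquad
\io\rho^n\dot v^n\cdot\phi+\io\n v^n:\n\phi=0\quad\text{for all }\phi\in V_n,
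\end{equation}
where $\dot v^n=v^n_t+v^n\cdot\n v^n$.

For a given $v^n\in C([0,\tau];V_n)$, the method of characteristics gives a
$C^1$ density $\rho^n\ge1/n$, which depends on $v^n$ in a locally Lipschitz way
in the supremum norm. The matrix $(\io\rho^ne_i\cdot e_j)$ is at least $1/n$
times the identity. So the second equation can be solved for $v^n_t$, and
Picard iteration gives a local solution. The first equation implies
\begin{equation}\label{reynolds}
\frac{d}{dt}\io\rho^n\psi=\io\rho^n(\psi_t+v^n\cdot\n\psi)
\end{equation}
for regular $\psi$. Hence the choice $\phi=v^n$ gives the energy identity
\eqref{law:en} for $(\rho^n,v^n)$. It bounds $v^n$ in $V_n$, so the solution is
global. Since $\rho^n$ is $C^1$, we have $v^n\in C^2([0,\infty);V_n)$.

We drop the index $n$ until Section~\ref{sec:shift}. Constants $C$ depend only
on $\Omega$ and the data, never on $n$, $t$ or $p$; further dependence is shown
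by a subscript. As the flow preserves measure, and by the energy identity,
\begin{equation}\label{basic}
\|\rho(t)\|_p=\|\rho_0^n\|_p\le\|\rho_0\|_p+C,\qquad
\|\sqrt\rho\,v(t)\|_2^2+\int_0^\infty\|\n v\|_2^2\le C .
\end{equation}
In particular the Poincar\'e inequality \eqref{poincare} holds for the weight
$\rho(t)$ with a uniform constant. We set
\[
X=e^4+\|\n v\|_2^2,\qquad a=\|\sqrt\rho\,v_t\|_2,\qquad
D=\|\sqrt\rho\,\dot v\|_2 ,
\]
and note that $\|v\|_{H^1}^2\le CX$.

\begin{prop}\label{prop:H1}
Under \eqref{data} and \eqref{H}, the solutions of \eqref{G} satisfy
\begin{equation}\label{est:H1}
\sup_{t\ge0}\|v(t)\|_{H^1}^2+\int_0^\infty(a^2+D^2)\,dt\le C .
\end{equation}
\end{prop}

\begin{proof}
Take $\phi=A^{1/2}v\in V_n$ in \eqref{G}. By \eqref{interp},
\[
\|A^{3/4}v\|_2^2\le\|\sqrt\rho\|_4\,D\,\|A^{1/2}v\|_4\le CD\,\|A^{3/4}v\|_2 ,
\]
and a second use of \eqref{interp} gives
\begin{equation}\label{L4}
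\|\n v\|_4\le CD .
\end{equation}
Next take $\phi=2v_t$. Since
$2\dot v\cdot v_t=|v_t|^2+|\dot v|^2-|v\cdot\n v|^2$, we obtain
\[
X'+a^2+D^2=\io\rho|v\cdot\n v|^2 .
\]
Let $p\ge4$. The Sobolev inequality \eqref{sobolev} gives
$\|\rho|v|^2\|_p\le\|\rho\|_{2p}\|v\|_{4p}^2\le Cp\|\rho\|_{2p}X$. By H\"older's
inequality and \eqref{L4},
\[
\io\rho|v|^2|\n v|^2
\le\|\rho|v|^2\|_p\,\|\n v\|_2^{2-\frac4p}\,\|\n v\|_4^{\frac4p}
\le Cp\|\rho\|_{2p}X\,\|\n v\|_2^{2-\frac4p}D^{\frac4p}.
\]
Young's inequality with exponents $\frac p{p-2}$ and $\frac p2\ge2$ now yields
\begin{equation}\label{family}
X'+a^2+\tfrac12D^2\le
\big(Cp\,\|\rho\|_{2p}\,X\big)^{1+\frac2{p-2}}\,\|\n v\|_2^2 .
\end{equation}
This holds at every time and for every $p\ge4$, so we may take $p=\log X(t)$.
By \eqref{H} and \eqref{basic}, the expression in parentheses is then at most
$CXp\log p\le Ce^{2p}$. Its power $\frac2{p-2}$ is therefore bounded by a
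constant, and
\begin{equation}\label{osgood}
X'+a^2+\tfrac12D^2\le C\|\n v\|_2^2\;X\log X\,\log\log X .
\end{equation}
Thus $(\log\log\log X)'\le C\|\n v\|_2^2$, and $X$ is bounded on $\R_+$ by
\eqref{basic}. Integrating \eqref{osgood} gives the rest of \eqref{est:H1}.
\end{proof}

\begin{rmq}\label{rmq:weights}
Assumption \eqref{H} will not be used again. By \eqref{basic} and
\eqref{est:H1}, each product $\rho^\alpha(1+|v|)^\beta$ with $\alpha,\beta\ge0$
is bounded in $L^\infty(\R_+;L^q)$ for every $q<\infty$, uniformly in $n$.
\end{rmq}

\section{Weighted estimates}\label{sec:weighted}

We turn to the time derivative of the velocity. The weight $t$ makes up for
the lack of a bound on $v_t$ at $t=0$.

\begin{prop}\label{prop:weighted}
For every $T>0$, the solutions of \eqref{G} satisfy
\begin{equation}\label{est:weighted}
\sup_{t\le T}\,t\,a^2
+\int_0^Tt\,\big(\|v_t\|_{H^1}^2+\|\n v\|_{H^1}^2\big)\,dt\le C_T .
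\end{equation}
\end{prop}

\begin{proof}
Put $b=\|v_t\|_{H^1}$. We use Remark~\ref{rmq:weights} freely. Taking $\phi=Av$
in \eqref{G} gives $\|Av\|_2\le\|\rho\dot v\|_2$. Hence, by \eqref{stokes} and
\eqref{L4},
\begin{equation}\label{H2}
\|\n v\|_{H^1}\le C\big(\|\rho\|_4\|v_t\|_4+\|\rho v\|_4\|\n v\|_4\big)
\le C(b+D).
\end{equation}
Since $H^1\subset L^6$, we have
$\|fg\|_{W^{1,3/2}}\le C\|f\|_{H^1}\|g\|_{H^1}$, and so
\begin{equation}\label{vdot}
\|\dot v\|_{W^{1,3/2}}\le C\big(\|v_t\|_{H^1}+\|\n v\|_{H^1}\big).
\end{equation}

Differentiate \eqref{G} in time and take $\phi=v_t$. Using
$\rho_t=-\dvg(\rho v)$, and \eqref{reynolds} with $\psi=\frac12|v_t|^2$, we find
\[
\tfrac12(a^2)'+\|\n v_t\|_2^2
=-\io\rho v\cdot\n(\dot v\cdot v_t)-\io\rho(v_t\cdot\n v)\cdot v_t=:R .
\]
With $\omega=\rho(1+|v|)$,
\[
|R|\le\io\omega|v_t|\,\big(|\n\dot v|+|\n v_t|+|v_t||\n v|\big)
+\io\rho|v|^2|\n v||\n v_t| .
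\]
The last integral is at most $\|\rho|v|^2\|_4\|\n v\|_4\,b\le CDb$. By
\eqref{H2}, \eqref{vdot} and $\|v_t\|_6\|\n v\|_2\le Cb$, the sum in parentheses
has $L^{3/2}$ norm at most $C(b+D)$. Finally,
\[
\|\omega v_t\|_3^3
\le\|\sqrt\rho\,v_t\|_2\,\|\rho^{5/2}(1+|v|)^3\|_4\,\|v_t\|_8^2\le Cab^2 .
\]
Altogether, for every $\varepsilon>0$,
\[
|R|\le Ca^{1/3}b^{2/3}(b+D)+CDb\le\varepsilon b^2+C_\varepsilon(a^2+D^2).
\]
By \eqref{poincare}, $b^2\le C(a^2+\|\n v_t\|_2^2)$. For small $\varepsilon$ we
thus get $(a^2)'+cb^2\le C(a^2+D^2)$ with some $c>0$, and therefore
\[
(ta^2)'+c\,tb^2\le C(1+t)(a^2+D^2).
\]
Integrate over time and use \eqref{est:H1} and \eqref{H2} to obtain
\eqref{est:weighted}.
\end{proof}

\subsection{Shift of Integrability}\label{sec:shift}

We restore the index $n$ and put $F^n=\rho^n\dot v^n$. For $1<r<2$ and
$m<\infty$, H\"older's inequality and Remark~\ref{rmq:weights} give
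\[
\|F^n\|_r\le C_r\min\{D,\,a+1\},\qquad
\|F^n\|_m\le C_m\big(\|v^n_t\|_{H^1}+\|\n v^n\|_{H^1}\big).
\]
By Propositions~\ref{prop:H1} and~\ref{prop:weighted} we therefore have, with
bounds independent of $n$,
\begin{equation}\label{bounds}
\begin{aligned}
v^n&\in L^\infty(\R_+;V),&\qquad \sqrt t\,v^n_t&\in L^2(0,T;V),\\
F^n&\in L^2(\R_+;L^r),& \sqrt t\,F^n&\in L^\infty(0,T;L^r)\cap L^2(0,T;L^m).
\end{aligned}
\end{equation}
By the theorems of Rellich and Arzel\`a--Ascoli there is a subsequence such
that, for all $0<\delta<T$ and $q<\infty$,
\begin{equation}\label{conv}
v^n\to v\ \text{ in }C([\delta,T];L^q),\quad
v^n\rightharpoonup v\ \text{ in }H^1(\delta,T;V),\quad
F^n\rightharpoonup F\ \text{ in }L^2(\R_+;L^{3/2}).
\end{equation}
The first bound in \eqref{bounds} then gives $v^n\to v$ in
$L^q((0,T)\times\Omega)$. The limits $v$ and $F$ inherit \eqref{bounds}; in
particular $v\in C((0,\infty);V)$.

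\begin{lem}\label{lem:shift}
There is a pressure $P$ with $\Delta v-\n P=F$. We have
$\n^2v,\n P\in L^2(\R_+;L^r)$ for $r<2$, properties \eqref{R4} and \eqref{R5}
hold, and for every $T>0$
\begin{equation}\label{lip}
v\in L^1(0,T;W^{1,\infty}),\qquad \sqrt t\,\dot v\in L^2(0,T;W^{1,3/2}).
\end{equation}
\end{lem}

\begin{proof}
Passing to the limit in \eqref{G}, we get $\io\n v:\n\phi=-\io F\cdot\phi$ for
almost every $t$ and all $\phi\in V$. By \eqref{stokes}, the pressure exists,
and $\n^2v$, $\n P$ have the integrability of $F$ listed in \eqref{bounds}.
H\"older's inequality gives
\[
L^\infty(0,T;L^r)\cap L^2(0,T;L^m)\subset L^q(0,T;L^\lambda),\qquad
\frac1\lambda=\Big(1-\frac2q\Big)\frac1r+\frac2{qm}.
\]
Taking $r$ close to $2$ and $m$ large, we obtain \eqref{R4}.

The case $q=\lambda=3$ shows that $\sqrt t\,v\in L^3(0,T;W^{2,3})$. Since
$W^{2,3}\subset W^{1,\infty}$ and $t^{-1/2}\in L^{3/2}(0,T)$, the first part of
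\eqref{lip} follows. The second part follows from the case $q=\lambda=2$ and
the product estimate \eqref{vdot}, which applies to $v$ as well.

Finally, let $0<2\gamma<\beta<1$. For $0<t<t+h\le T$, the Cauchy--Schwarz
inequality gives
\[
\|v(t+h)-v(t)\|_{H^1}^2
\le\log\Big(1+\frac ht\Big)\,\|\sqrt t\,v_t\|_{L^2(0,T;H^1)}^2
\le C_{T,\beta}\Big(\frac ht\Big)^\beta .
\]
Multiplied by $h^{-1-2\gamma}$, this is integrable in $(t,h)$. Hence
$v\in H^\gamma(0,T;H^1)$, which implies \eqref{R5}.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:EU}

By \eqref{lip}, $v$ has a flow. Let $\Phi_{t,s}(x)$ be the position at time $t$
of the particle that is at $x$ at time $s$. For $s,t\le T$, these maps are
measure preserving bijections of $\Omega$ with Lipschitz constant at most
$L=\exp\int_0^T\|\n v\|_\infty$. We \emph{define}
\begin{equation}\label{def:rho}
\rho(t)=\rho_0\circ\Phi_{0,t}.
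\end{equation}
Then \eqref{law:Lp} holds. Also $\rho\in C([0,\infty);L^p)$ for $p<\infty$, as
one sees by approximating $\rho_0$ with continuous functions. The following
lemma serves both for existence and for uniqueness.

\begin{lem}\label{lem:dual}
Let $\sigma\in L^\infty(0,T;L^8)$ and $u\in L^2(0,T;V)$ satisfy \eqref{W1}.
Then for almost every $t\in(0,T)$ and all $\varphi\in W^{1,4/3}(\Omega)$,
\begin{equation}\label{dual}
\Big|\io(\sigma-\rho)(t)\,\varphi\Big|\le
CL\|\sigma\|_{L^\infty(0,T;L^8)}\,\sqrt t\;\|u-v\|_{L^2(0,t;H^1)}\,
\|\n\varphi\|_{4/3}.
\end{equation}
\end{lem}

\begin{proof}
By density we may assume $\varphi\in C^1(\overline\Omega)$. The function
$\psi(s)=\varphi\circ\Phi_{t,s}$ is Lipschitz in $x$, uniformly in $s$, and
solves $\partial_s\psi+v\cdot\n\psi=0$. So it belongs to
$H^1((0,t)\times\Omega)$ and is admissible in \eqref{W1}. As the flow preserves
measure, $\io\rho_0\psi(0)=\io\rho(t)\varphi$ and
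$\|\n\psi(s)\|_{4/3}\le L\|\n\varphi\|_{4/3}$. Thus \eqref{W1} reads
\[
\io(\sigma-\rho)(t)\,\varphi=\int_0^t\!\!\io\sigma(u-v)\cdot\n\psi ,
\]
and it remains to use $\|\sigma(u-v)\|_4\le C\|\sigma\|_8\|u-v\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: existence]
Along a further subsequence, $\rho^n$ converges weakly-$*$ in
$L^\infty(\R_+;L^p)$, $1<p<\infty$, to some $\sigma$. By \eqref{reynolds} and
the strong convergence of $v^n$, the pair $(\sigma,v)$ satisfies \eqref{W1}.
Lemma~\ref{lem:dual} with $u=v$ gives $\sigma=\rho$. Moreover
\[
\|\rho^n(t)\|_p=\|\rho^n_0\|_p\to\|\rho_0\|_p=\|\rho(t)\|_p .
\]
Weak convergence and convergence of the norms imply that $\rho^n\to\rho$
strongly in $L^p((0,T)\times\Omega)$ for all $p<\infty$. The same follows for
the square roots. By \eqref{conv}, $v^n_t\rightharpoonup v_t$ and
$\dot v^n\rightharpoonup\dot v$ in $L^{3/2}((\delta,T)\times\Omega)$. Hence
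$F=\rho\dot v$, that is,
\begin{equation}\label{momentum}
\rho\dot v-\Delta v+\n P=0\quad\text{almost everywhere},
\end{equation}
and $\sqrt{\rho^n}\,v^n_t\to\sqrt\rho\,v_t$ in the sense of distributions. So
the bounds on $a$ in \eqref{est:H1} and \eqref{est:weighted} pass to the limit.
Together with \eqref{bounds} and Lemma~\ref{lem:shift}, this proves
\eqref{R2}--\eqref{R5}.

The function $\sqrt\rho\,v$ is continuous in $L^2$ for $t>0$, because both
factors are continuous in $L^4$. To treat $t=0$, put $z=v^n-v_0^n\in V_n$. By
\eqref{reynolds}, \eqref{G} and Remark~\ref{rmq:weights},
\[
\frac12\frac d{dt}\io\rho^n|z|^2
=-\io\n v^n:\n z-\io\rho^n(v^n\cdot\n v_0^n)\cdot z\le C .
\]
Integrating and letting $n\to\infty$, we get
\begin{equation}\label{initial}
\io\rho(t)\,|v(t)-v_0|^2\le Ct
\end{equation}
for almost every $t>0$, and then for every $t>0$ by continuity. Thus
$\sqrt\rho\,v(t)\to\sqrt{\rho_0}\,v_0$ in $L^2$ as $t\to0$, and \eqref{R1} is
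proved.

By continuity, $(\rho,v)$ satisfies \eqref{W1} at all times. Use this identity
between the times $\varepsilon>0$ and $t$, first with $\psi=v\cdot\phi$ and then
with $\psi=\frac12|v|^2$. Both choices are admissible, since
$v\in H^1(\varepsilon,T;V)\cap L^2(\varepsilon,T;H^2)$. Inserting
\eqref{momentum} and letting $\varepsilon\to0$, we obtain \eqref{W2} and
\eqref{law:en}. On the torus, \eqref{W2} with constant $\phi$ is
\eqref{law:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: uniqueness]
Let $(\sigma,u)$ be any finite energy weak solution with the same data, and put
$w=u-v$. Fix $T>0$. Constants may now depend on $T$ and on both solutions, and
all times are taken outside a null set. Define
\[
I(t)=\io\sigma\big(u\cdot v-\tfrac12|v|^2\big)(t)
=\frac12\io(\sigma|u|^2)(t)-\frac12\io(\sigma|w|^2)(t).
\]
Between the times $\varepsilon>0$ and $t$, use \eqref{W2} with $\phi=v$ and
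\eqref{W1} with $\psi=\frac12|v|^2$. Since $v_t+u\cdot\n v=\dot v+w\cdot\n v$,
the difference of the two identities is
\[
I(t)-I(\varepsilon)=\int_\varepsilon^t\!\!\io
\big(\sigma w\cdot(\dot v+w\cdot\n v)-\n u:\n v\big).
\]
By \eqref{momentum}, $\io(\rho\dot v\cdot w+\n v:\n w)=0$. Combining these two
relations with \eqref{W3}, we get
\begin{equation}\label{relative}
\frac12\|\sqrt\sigma\,w(t)\|_2^2+\int_\varepsilon^t\|\n w\|_2^2
\le E_0-I(\varepsilon)-\int_\varepsilon^t\!\!\io
\big((\sigma-\rho)\,\dot v\cdot w+\sigma(w\cdot\n v)\cdot w\big).
\end{equation}

We claim that $I(\varepsilon)\to E_0$ as $\varepsilon\to0$. The functions
$|v(\varepsilon)-v_0|^2$ and $|v_0|^2$ are bounded in $W^{1,4/3}$. So
\eqref{dual}, \eqref{initial} and the continuity of $\rho$ give
\[
\io\sigma(\varepsilon)|v(\varepsilon)-v_0|^2\to0,\qquad
\io\sigma(\varepsilon)|v_0|^2\to2E_0 .
\]
By the first limit and \eqref{W3}, we may replace $v(\varepsilon)$ by $v_0$ in
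$I(\varepsilon)$. By \eqref{W2} with $\phi=v_0$, we have
$\io(\sigma u)(\varepsilon)\cdot v_0\to2E_0$. The claim follows.

Now consider the bounded function
\[
Y(t)=\|\sqrt\sigma\,w(t)\|_2^2+\int_0^t\|w\|_{H^1}^2 .
\]
Since $\|\n(\dot v\cdot w)\|_{4/3}\le
\|\n\dot v\|_{3/2}\|w\|_{12}+\|\dot v\|_4\|\n w\|_2$, estimate \eqref{dual} gives
at time $s$
\[
\Big|\io(\sigma-\rho)\,\dot v\cdot w\Big|
\le C\sqrt s\,\|\dot v\|_{W^{1,3/2}}\,Y^{1/2}\,\|w\|_{H^1}.
\]
Taking $\psi=1$ in \eqref{W1} shows that $\io\sigma=M$, so \eqref{poincare}
gives $\|w\|_{H^1}^2\le C(Y+\|\n w\|_2^2)$. Let $\varepsilon\to0$ in
\eqref{relative} and absorb the factor $\|w\|_{H^1}$ by Young's inequality.
We arrive at
\[
Y(t)\le C\int_0^t\big(1+\|\n v\|_\infty+s\,\|\dot v\|_{W^{1,3/2}}^2\big)\,Y(s)\,ds .
\]
The coefficient is integrable by \eqref{lip}, so $Y=0$ by Gronwall's lemma.
Hence $u=v$, and then $\sigma=\rho$ by \eqref{dual}. The pressure gradient is
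determined by \eqref{momentum}.
\end{proof}

\appendix

\section{Standard inequalities}\label{app:tools}

We quote the regularity theorem for the Stokes system. See
\cite[Theorem IV.6.1]{Galdi} for bounded $C^2$ domains; on the torus it is the
Calder\'on--Zygmund estimate. Let $1<r<\infty$ and $f\in L^r(\Omega)$, with zero
mean if $\Omega=\T^2$. Let $u\in V$ be the solution of
$\io\n u:\n\phi=\io f\cdot\phi$ for all $\phi\in V$ (unique up to a constant on
the torus). Then $-\Delta u+\n P=f$ for a unique $P$ of zero mean, and
\begin{equation}\label{stokes}
\|\n u\|_{W^{1,r}}+\|P\|_{W^{1,r}}\le C_r\|f\|_r .
\end{equation}
The other three inequalities are also well known. We include their proofs.

\begin{lem}
For $f\in H^1(\Omega)$, $2<p<\infty$, $0\le\sigma\in L^2(\Omega)$ with
$\io\sigma>0$, and $u\in V_n$,
\begin{gather}
\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\label{sobolev}\\
\|f\|_{H^1}\le C_\sigma\big(\|\sqrt\sigma f\|_2+\|\n f\|_2\big),\label{poincare}\\
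\|\n u\|_4+\|A^{1/2}u\|_4\le C\|A^{3/4}u\|_2 .\label{interp}
\end{gather}
Here $C$ depends only on $\Omega$, and $C_\sigma$ depends only on $\Omega$, a
lower bound for $\io\sigma$ and an upper bound for $\|\sigma\|_2$.
\end{lem}

\begin{proof}
For \eqref{sobolev}, extend $f$ to an element of $H^1(\R^2)$. The inequalities
of Hausdorff--Young and H\"older give
\[
\|f\|_p\le\|\hat f\|_{\frac p{p-1}}
\le C\big\|(1+|\xi|^2)^{-1/2}\big\|_{\frac{2p}{p-2}}\|f\|_{H^1}
=C\Big(\frac{\pi(p-2)}2\Big)^{\frac12-\frac1p}\|f\|_{H^1}.
\]
For \eqref{poincare}, let $\bar f$ be the mean of $f$. The usual Poincar\'e
inequality controls $f-\bar f$, and
\[
|\bar f|\io\sigma\le\io\sigma|f|+\io\sigma|f-\bar f|
\le\Big(\io\sigma\Big)^{1/2}\|\sqrt\sigma f\|_2+C\|\sigma\|_2\|\n f\|_2 .
\]
For \eqref{interp}, we may discard the kernel of $A$, which consists of the
constants on the torus and is trivial otherwise. Let $S$ be $\n$ or $A^{1/2}$.
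Then $\|Su\|_2=\|A^{1/2}u\|_2$ and $\|Su\|_{H^1}\le C\|Au\|_2$ on the domain of
$A$. The last bound is \eqref{stokes} for $S=\n$, and follows from
$\|\n A^{1/2}u\|_2=\|Au\|_2$ for $S=A^{1/2}$. The norms $\|A^su\|_2$ are weighted
$\ell^2$ norms of the coefficients of $u$ in the basis $(e_k)$, so interpolation
gives $\|Su\|_{H^{1/2}}\le C\|A^{3/4}u\|_2$. Finally $H^{1/2}\subset L^4$.
\end{proof}

\section{Exponentially integrable densities}\label{app:exp}

Here we prove Theorem~\ref{thm:exp}. We use Wente's inequality
\cite{Wente,CLMS}: for smooth compactly supported $Q:\R^2\to\R$ and
$u:\R^2\to\R^2$, one has $|\int Q\det\n u|\le C\|\n Q\|_2\|\n u\|_2^2$. By
extension, or by a partition of unity on the torus, it implies
\begin{equation}\label{wente}
\Big|\io Q\det\n u\Big|\le C\|Q\|_{H^1}\|\n u\|_2^2\qquad
\text{for }Q\in H^1(\Omega),\ u\in V\cap W^{1,4}.
\end{equation}
Testing with $\dot v$ goes back to Hoff \cite{Hoff}. For bounded density, the
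resulting pressure term is estimated by \eqref{wente} in \cite{LSZ,HSWZ1,Wang}.
We add a splitting of the pressure according to the size of the density.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\textbf{Step 1: local solutions.} Under \eqref{data} alone, \eqref{family} with
$p=4$ gives $X'+a^2+\frac12D^2\le CX^3$. So \eqref{est:H1} holds on an interval
$[0,T_0]$, where $T_0$ depends only on $\Omega$, $M$ and upper bounds for
$\|\rho_0\|_8$ and $\|v_0\|_{H^1}$. Sections~\ref{sec:weighted}
and~\ref{sec:EU} apply on this interval without change. We can restart the
solution at any positive time, and by uniqueness the old and new solutions
agree where both are defined. This gives a maximal solution on some $[0,T^*)$.
On each $[0,T]$ with $T<T^*$ it satisfies \eqref{lip}, \eqref{def:rho} and all
the conclusions of Theorem~\ref{thm:main}, including uniqueness. If $\|\n v\|_2$
is bounded on $(0,T^*)$, then $T^*=\infty$.

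\textbf{Step 2: the global bound.} Define $X$ and $D$ as before, now for this
solution. Estimate \eqref{L4} holds by \eqref{stokes} with $r=\frac43$. Testing
\eqref{momentum} with $v_t=\dot v-v\cdot\n v$ gives, for almost every $t$,
\[
\tfrac12X'+D^2=\io(\Delta v-\n P)\cdot(v\cdot\n v)
=\io\big(P\operatorname{tr}G^2-G:G^2\big)=-2\io P\det\n v .
\]
Here $G=(\partial_jv^i)$, and we used that $G^2=-(\det G)\,\mathrm{Id}$ for a
traceless $2\times2$ matrix.

For $\ell>0$, split $\rho\dot v$ into its restrictions to $\{\rho\le\ell\}$ and
$\{\rho>\ell\}$; on the torus, subtract from each part its mean. Let
$P=P_1+P_2$ be the corresponding splitting of the Stokes pressure. By
\eqref{def:rho} and the assumption on $\rho_0$,
$\|\rho\mathbf 1_{\{\rho>\ell\}}\|_2\le Ce^{-\ell/(4\beta)}$. Hence
\eqref{stokes}, with $r=2$ and $r=\frac43$, gives
\[
\|P_1\|_{H^1}\le C\sqrt\ell\,D,\qquad \|P_2\|_4\le Ce^{-\ell/(8\beta)}D .
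\]
Apply \eqref{wente} to $P_1$, and H\"older's inequality and \eqref{L4} to $P_2$:
\[
\tfrac12X'+D^2\le C\sqrt\ell\,D\,\|\n v\|_2^2+Ce^{-\ell/(8\beta)}X^{1/2}D^2 .
\]
Take $\ell=\kappa\log X$, with a constant $\kappa$ so large that the last term
is at most $\frac14D^2$. Then
\[
X'+D^2\le C\|\n v\|_2^2\,X\log X .
\]
As $X$ is bounded near $t=0$, \eqref{law:en} shows that $X$ is bounded on
$(0,T^*)$. Hence $T^*=\infty$ and $D\in L^2(\R_+)$. This gives \eqref{R2},
because $\|\rho\dot v\|_r\le C_rD$ for $r<2$ and
$\|\sqrt\rho\,v_t\|_2\le D+\|\sqrt\rho\,v\|_4\|\n v\|_4\le CD$. Lower bounds on
the density are preserved by \eqref{def:rho}.
\end{proof}

\end{document}
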